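\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bfH}{\mathbf H}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\con}{\operatorname{con}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Borel--Tits theorem for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an abstract embedding of a totally disconnected locally compact group as a Zariski dense subgroup of a simple algebraic group is continuous, up to an embedding of a local field, provided that some contraction group is non-trivial.
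We deduce that a compactly generated simple group with a non-trivial contraction group is linear over some field only if it is algebraic over a local field.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear representations of totally disconnected, locally compact, second countable groups ({\em tdlc groups} for short), with no continuity assumed. A group is {\em linear} if it embeds, as an abstract group, in $\GL_d(K)$ for some $d$ and some field $K$. Local fields are non-archimedean.

\begin{defn}
Let $G$ be a tdlc group. The {\em contraction group} of $g\in G$ is
\[ \con(g)=\{x\in G \mid g^nxg^{-n}\to e \text{ as } n\to+\infty\}. \]
We call $G$ {\em isotropic} if some contraction group is non-trivial. The {\em Tits core} $G^\dagger$ is the subgroup generated by the closures of all contraction groups.

Let $\bfH$ be a connected, adjoint, simple algebraic group over an algebraically closed field $K$. A homomorphism $\rho$ from a topological group to $\bfH(K)$ is {\em standard} if there are a subfield $k\subset K$, a topology making $k$ a local field, and a rational representation $\pi:\bfH\to\GL_n$, injective on $\bfH(K)$, such that $\pi\circ\rho$ is a continuous homomorphism into $\GL_n(k)$.
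\end{defn}

Borel and Tits \cite{BT73} proved that abstract homomorphisms with Zariski dense image between simple algebraic groups come from field embeddings and isogenies, provided the source is isotropic. Over a local field, isotropy amounts to the existence of a non-trivial contraction group. It is therefore natural to ask whether the source has to be algebraic at all. Our main theorem says that it does not: the local field can be built from the topology of the group.

\begin{theorem}[Automatic continuity]\label{thm:main}\hfill{}\\
Let $G$ be a tdlc group and let $\bfH$ be a connected, adjoint, simple algebraic group over an algebraically closed field $K$. Let $\rho:G\to\bfH(K)$ be an abstract homomorphism with Zariski dense image, and let $g\in G$ satisfy $\rho(\con(g))\neq\{e\}$. Assume that one of the following holds.
\begin{enumerate}
\item The kernel of $\rho$ is closed, for instance trivial.
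\item The group $\con(g)$ is closed and nilpotent.
\end{enumerate}
Then $\rho$ is standard.
\end{theorem}

Theorem~\ref{thm:main} is proved in \S\ref{sec:main}. There is no restriction on the characteristic of $K$, and $G$ need not be compactly generated. Some hypothesis like isotropy is necessary. Indeed, an ultraproduct gives a homomorphism from $\prod_p \operatorname{SL}_2(\mathbb F_p)$ to $\operatorname{PGL}_2(K)$ with Zariski dense image and dense kernel.

The structure of tdlc groups with a {\em continuous} faithful representation over a local field is well understood. Compact groups were treated by Pink \cite{Pink}, and general ones by Caprace and Stulemeijer \cite{CS}. The latter proved that a non-discrete, compactly generated, topologically simple tdlc group having such a representation is algebraic over a local field. Here {\em algebraic} means isomorphic to $\mathbf G(k)$ modulo its center, for a simply connected, absolutely almost simple, isotropic group $\mathbf G$ over a local field $k$. These results use the topology of the field throughout and say nothing about abstract linearity. Theorem~\ref{thm:main} bridges the two notions.

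\begin{theorem}[Structure of linear groups]\label{thm:linear}\hfill{}\\
Let $G$ be a linear tdlc group with no non-trivial solvable normal subgroup. Then every contraction group of $G$ is closed and nilpotent. Moreover, there are a subgroup $G_0$ of finite index containing $G^\dagger$, and finitely many continuous representations of $G_0$ over local fields, whose product is injective on $G^\dagger$.
\end{theorem}

\begin{cor}[Linear simple groups]\label{cor:simple}\hfill{}\\
For an isotropic, topologically simple tdlc group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is linear.
\item Some abstract finite dimensional representation of $G$ is non-trivial on $G^\dagger$.
\item $G$ has a continuous faithful finite dimensional representation over a local field.
\end{enumerate}
If $G$ is compactly generated, these hold if and only if $G$ is algebraic over a local field.
\end{cor}

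\begin{cor}\label{cor:unimodular}\hfill{}\\
A compactly generated, topologically simple tdlc group having a non-unimodular closed subgroup is linear if and only if it is algebraic over a local field.
\end{cor}

These three statements are proved in \S\ref{sec:linear}. Corollary~\ref{cor:unimodular} applies, for example, to every topologically simple closed group of automorphisms of a thick locally finite tree which is doubly transitive on the boundary, since the stabilizer of an end is not unimodular.

The proof of Theorem~\ref{thm:main} has three steps. In \S\ref{sec:unipotent} we show that contraction groups are unipotent in every abstract representation, and that $\rho$ carries the big cell of $g$ into a big cell of $\bfH$. In \S\ref{sec:field} we find a local field among the endomorphisms of a section of $\con(g)$, and deduce that a certain character of the Levi subgroup is continuous. In \S\ref{sec:main} we recognize this character as a matrix coefficient of $\rho$.

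\subsection{Attributions and disclaimers}

For $p$-adic Lie groups, the unipotence of contraction groups goes back to Wang \cite{Wang}. Conjugating elements by means of convergent infinite products is a familiar device in Willis' theory; see for instance \cite{CRW}. The chain condition of Lemma~\ref{lem:closed}(3) is due to Gl\"ockner and Willis \cite{GW}.

We do not settle the anisotropic case. It includes compact groups, where even the abstract linearity of free pro-$p$ groups is an open problem \cite[\S6]{JZ}. We know of no non-discrete, compactly generated, topologically simple tdlc group which is anisotropic. We also do not know whether Theorem~\ref{thm:main} holds when both (1) and (2) fail.

\section{Preliminaries on contraction groups}\label{sec:prelim}

From now until the end of \S\ref{sec:main}, $G$ is a tdlc group and $g\in G$. Let $P$ be the set of $x\in G$ for which $\{g^nxg^{-n}\mid n\geq0\}$ is relatively compact, and let $P^-$ be the same set for $g^{-1}$. Put
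\[ N=\con(g),\qquad N^-=\con(g^{-1}),\qquad L=P\cap P^-. \]
These groups do not change when $g$ is replaced by a positive power.

\begin{theorem}[Willis \cite{Willis}, Baumgartner--Willis {\cite[\S3]{BW}}]\label{thm:BW}\hfill{}
\begin{enumerate}
\item $P$, $P^-$ and $L$ are closed subgroups, $N$ is normal in $P$, and $P=LN$. Likewise $N^-$ is normal in $P^-=N^-L$.
\item There exist compact open subgroups which are {\em tidy} for $g$, and they are the same for $g$ and for $g^{-1}$. A tidy subgroup $V$ satisfies
\[ V=(V\cap P^-)(V\cap P),\qquad V\cap P=\bigcap_{n\geq0}g^{-n}Vg^n,\qquad V\cap P^-=\bigcap_{n\geq0}g^{n}Vg^{-n}. \]
In particular $V\subset N^-LN$, and $g$ normalizes $V\cap L$.
\item $N$ is closed if and only if $N\cap L=\{e\}$, if and only if the tidy subgroups form a basis of neighborhoods of $e$.
\end{enumerate}
\end{theorem}

We fix a tidy subgroup $V$, and set $U_n=g^n(V\cap N)g^{-n}$ for $n\in\mathbb Z$.

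\begin{lemma}\label{lem:closed}
Assume that $N$ is closed.
\begin{enumerate}
\item Each $x\in V$ is uniquely a product $x=n^-\ell(x)n$ with $n^-\in N^-$, $\ell(x)\in L$, $n\in N$, and the map $\ell:V\to L$ is continuous.
\item The $U_n$ form a decreasing sequence of compact open subgroups of $N$. Their union is $N$, and they are a basis of neighborhoods of $e$ in $N$.
\item Chains of closed subgroups of $N$ normalized by $g$ have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:BW}(3), $N^-$ is closed as well, and $L$ meets $N$ and $N^-$ trivially. Since $N^-\cap P\subset L$, the product map $N^-\times L\times N\to G$ is injective. By the open mapping theorem $P=L\ltimes N$ and $P^-=N^-\rtimes L$ as topological groups. Hence $V$ lies in the image of a compact subset of $N^-\times L\times N$, and on that subset the product map is a homeomorphism onto its image.

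(2) The sequence decreases because $g$ conjugates $V\cap P$ into itself. Its union is $N$ by the definition of $N$, and its intersection lies in $N\cap L=\{e\}$. Now use compactness.

(3) For a closed subgroup $M<N$ normalized by $g$, put $i(M)=[M\cap U_0:M\cap U_1]$. If $M'<M$ are two such subgroups, then $i(M')\leq i(M)\leq i(N)$. If $i(M')=i(M)$, then $M\cap U_0\subset M'(M\cap U_1)$. Conjugating and iterating gives $M\cap U_0\subset M'U_n$ for all $n$. So $M\cap U_0\subset M'$, and $M=M'$.
\end{proof}

In the next two lemmas $N$ need not be closed.

\begin{lemma}\label{lem:conj}
For every $x\in N$ and $m\geq1$ there is $y\in G$ with $xg^m=yg^my^{-1}$. If $x\in V$, one may take $y\in V\cap P$.
\end{lemma}

\begin{proof}
The factors of the infinite product
\[ y=x\cdot(g^mxg^{-m})\cdot(g^{2m}xg^{-2m})\cdots \]
tend to $e$. As $G$ has a basis of compact open subgroups, the product converges. It satisfies $y=x\,g^myg^{-m}$, which is the required identity. If $x\in V$, all the factors lie in the compact group $V\cap P$.
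\end{proof}

\begin{lemma}\label{lem:finite}
Let $\phi$ be an abstract homomorphism from $G$ to any group. If some compact open subgroup has finite image, then $\phi(N)=\{e\}$. In particular, every subgroup of finite index in $G$ contains $N$ and $N^-$.
\end{lemma}

\begin{proof}
Compact open subgroups are commensurable, so $\phi(V\cap P)$ is finite. The element $\phi(g)$ conjugates this finite group into itself, so some $\phi(g^m)$ with $m\geq1$ centralizes it. Lemma~\ref{lem:conj} gives $\phi(x)=e$ for $x\in V\cap N$. Every element of $N$ is conjugate to such an $x$.
\end{proof}

\section{Contraction groups in linear representations}\label{sec:unipotent}

\begin{lemma}\label{lem:unipotent}
Let $\rho$ be an abstract finite dimensional representation, over any field, of a subgroup of finite index in $G$. Then $\rho(N)$ and $\rho(N^-)$ consist of unipotent matrices.
\end{lemma}

\begin{proof}
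After inducing, we may assume that $\rho$ is defined on $G$. Let $x\in N$, and let $\rho_j$ be the $j$-th exterior power of $\rho$. By Lemma~\ref{lem:conj},
\[ \tr\big((\rho_j(x)-1)\rho_j(g)^m\big)=0\qquad\text{for all } m\geq1. \]
The positive powers of an invertible matrix span a space containing the identity. Hence $\tr\rho_j(x)=\tr\rho_j(e)$ for all $j$, and $\rho(x)$ has the characteristic polynomial of the identity. The same applies to $g^{-1}$.
\end{proof}

For the rest of this section, and again in \S\ref{sec:main}, we are given:
\begin{itemize}
\item a subgroup $G_0<G$ of finite index containing $g$, not necessarily closed,
\item a connected, adjoint, simple group $\bfH$ over an algebraically closed field $K$,
\item a homomorphism $\rho:G_0\to\bfH(K)$ with Zariski dense image and $\rho(N)\neq\{e\}$.
\end{itemize}
We write $L_0=L\cap G_0$ and $V_0=V\cap G_0$. Since $G_0$ contains $N$ and $N^-$, we have $V_0\subset N^-L_0N$.

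\begin{lemma}\label{lem:dense}
For every compact open subgroup $V'<G$, the group $\rho(V'\cap G_0)$ is Zariski dense in $\bfH$.
\end{lemma}

\begin{proof}
Suppose that it is finite. Then $\ker\rho$ meets every compact open subgroup in a subgroup of finite index. So does its normal core in $G$, which is an intersection of finitely many conjugates. By Lemma~\ref{lem:finite} this core contains $N$, a contradiction.

Thus $\rho(V'\cap G_0)$ is infinite. It is commensurated by $\rho(G_0)$, so the identity component of its Zariski closure is a non-trivial normal subgroup of $\bfH$ (cf.\ \cite[Lemma~7.5]{BF}).
\end{proof}

For a cocharacter $\lambda$ of $\bfH$, let $\bfL_\lambda$ be its centralizer, and let $\bfN_\lambda$ be the group of $h$ with $\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}=e$.

\begin{prop}\label{prop:cell}
There is a cocharacter $\lambda$ of $\bfH$ such that $\rho(N^-)$, $\rho(L_0)$ and $\rho(N)$ are Zariski dense subgroups of $\bfN_{-\lambda}$, $\bfL_\lambda$ and $\bfN_\lambda$ respectively. In particular $\rho(N\cap L)=\{e\}$.
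\end{prop}

\begin{proof}
We use the following theorem of Borel and Tits \cite{BT71}; see also \cite[\S30]{Hum}. For every closed unipotent subgroup $\mathbf U<\bfH$ there is a parabolic subgroup which contains the normalizer of $\mathbf U$ and whose unipotent radical contains $\mathbf U$. By Lemma~\ref{lem:unipotent}, this gives parabolic subgroups $\bfP,\bfQ$ with
\[ \rho(N)\subset R_u(\bfP),\qquad \rho(N^-)\subset R_u(\bfQ),\qquad \rho(L_0)\subset\bfP\cap\bfQ. \]
By Lemma~\ref{lem:dense}, the set $\rho(N^-)\rho(L_0)\rho(N)$ is Zariski dense. Hence so are $R_u(\bfQ)\bfP$ and $\bfQ R_u(\bfP)$.

Choose a maximal torus of $\bfH$ inside $\bfP\cap\bfQ$. The dimension of $R_u(\bfQ)\bfP/\bfP$ is at most the number of roots of $R_u(\bfQ)$ which are not roots of $\bfP$. By density, every root outside $\bfP$ is therefore a root of $R_u(\bfQ)$. Symmetrically, every root outside $\bfQ$ is a root of $R_u(\bfP)$. So $\bfP$ and $\bfQ$ are opposite, and for a suitable $\lambda$ we have $R_u(\bfP)=\bfN_\lambda$, $R_u(\bfQ)=\bfN_{-\lambda}$ and $\bfP\cap\bfQ=\bfL_\lambda$. The product map $\bfN_{-\lambda}\times\bfL_\lambda\times\bfN_\lambda\to\bfH$ is an open immersion, which gives the density of each of the three images.
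\end{proof}

\section{Construction of a local field}\label{sec:field}

In this section $N$ is assumed to be closed, and the data are:
\begin{itemize}
\item a subgroup $L_0<L$ containing $g$,
\item closed subgroups $N_2\lhd N_1<N$ normalized by $L_0$, such that $Z=N_1/N_2$ is abelian and has no closed $L_0$-invariant subgroups other than $0$ and $Z$,
\item a finite dimensional irreducible representation $W$ of $L_0$ over an algebraically closed field $K$,
\item a non-zero additive $L_0$-equivariant map $\theta:Z\to W$.
\end{itemize}

\begin{theorem}\label{thm:field}
There are a subfield $k'\subset K$ and a dense embedding of $k'$ in a local field $k$, such that $l\mapsto\tr_W(l)$ maps $L_0$ into $k'$ and is continuous as a map $L_0\to k$.
\end{theorem}

We write $Z$ additively. Let $Z_n=g^nZ_0$ be the image of $N_1\cap U_n$. These are compact open subgroups; they form a basis at $0$ and exhaust $Z$. Set
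\[ \cE_j=\{r\in\End(Z)\mid r(Z_n)\subset Z_{n+j}\text{ for all } n\in\mathbb Z\},\qquad \cE=\bigcup_{j\in\mathbb Z}\cE_j. \]
Then $\cE_i\cE_j\subset\cE_{i+j}$ and $g\in\cE_1$. With the $\cE_j$ as a basis at $0$, $\cE$ is a complete Hausdorff topological ring acting continuously on $Z$. By the geometric series, inversion is continuous on its group of units.

\begin{lemma}\label{lem:Lipschitz}
The closure $\overline{L_0}$ acts on $Z$ by elements of $\cE$, and the resulting map $\overline{L_0}\to\cE$ is continuous.
\end{lemma}

\begin{proof}
The group $\overline{L_0}$ normalizes $N_1$ and $N_2$, and its action on $Z$ is jointly continuous. For $l\in\overline{L_0}$, the set $\{g^{-n}lg^n\mid n\in\mathbb Z\}$ is relatively compact, so it maps $Z_0$ into some $Z_j$. This means that $l\in\cE_j$.

Given $j$, Theorem~\ref{thm:BW}(3) provides a tidy subgroup $V'$ so small that $(l-1)Z_0\subset Z_j$ for all $l\in V'\cap\overline{L_0}$. As $g$ normalizes $V'\cap\overline{L_0}$, we get $l-1\in\cE_j$ for all such $l$. This proves continuity at $e$, hence everywhere.
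\end{proof}

The next lemma upgrades topological irreducibility to an algebraic statement.

\begin{lemma}\label{lem:onto}
Let $\mathcal R\subset\cE$ be invariant under conjugation by $g^{\pm1}$, with every orbit of this conjugation relatively compact. If $Y=\sum_{r\in\mathcal R}rZ$ is non-zero and $L_0$-invariant, then $Y=Z$.
\end{lemma}

\begin{proof}
The group $Y$ is dense, and $Z_0/Z_1$ is finite. So there are $r_1,\dots,r_s\in\mathcal R$ and $j\geq0$ with $Z_0\subset\sum_i r_iZ_{-j}+Z_1$. Choose a finite set $\mathcal F\subset\mathcal R$ such that each $g^nr_ig^{-n}$ is congruent modulo $\cE_{j+1}$ to an element of $\mathcal F$. Let $S=\sum_{r\in\mathcal F}rZ_{-j}$, a compact subgroup of $Y$. For $n\geq0$,
\[ Z_n\subset\sum_i(g^nr_ig^{-n})Z_{n-j}+Z_{n+1}\subset S+Z_{n+1}. \]
Hence $Z_0\subset S+Z_n$ for all $n$, and so $Z_0\subset S\subset Y$. Since $Y$ is $g$-invariant, $Y=Z$.
\end{proof}

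\begin{lemma}\label{lem:schur}
The commutant $D$ of $L_0$ in $\cE$ is a locally compact division ring.
\end{lemma}

\begin{proof}
It is a closed subring. Its elements commute with $g$, so $d\in D$ lies in $\cE_j$ if and only if $dZ_0\subset Z_j$. Thus for $j\geq0$ the group $(D\cap\cE_0)/(D\cap\cE_j)$ embeds in the finite group $\End(Z_0/Z_j)$, and $D\cap\cE_0$ is compact.

Let $d\in D$ be non-zero. Its kernel is closed and invariant, hence zero. It is onto by Lemma~\ref{lem:onto}, applied to $\mathcal R=\{d\}$. By the open mapping theorem $d^{-1}$ is continuous. It commutes with $g$, so it lies in $\cE$, and therefore in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $R\subset\cE$ be the subring generated by the image of $L_0$. Since $W$ is irreducible, $\theta(Z)$ spans it. So the action of $L_0$ on $W$ induces a ring homomorphism $\sigma:R\to\End_K(W)$ with $\theta(rz)=\sigma(r)\theta(z)$. By Burnside's theorem $\sigma(R)$ spans $\End_K(W)$.

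\begin{claim}
$\sigma$ is injective.
\end{claim}

Indeed, $\ker\sigma$ is a two-sided ideal. The orbits of its elements under conjugation by $g$ are relatively compact, by Lemma~\ref{lem:Lipschitz} and the definition of $L$. If it were non-zero, Lemma~\ref{lem:onto} would give $(\ker\sigma)Z=Z$, and thus $\theta=0$.

It follows that $R$ is a prime ring satisfying a polynomial identity. Let $C$ be its center and let $k'$ be the field of fractions of $C$. By Posner's theorem, in the form given in \cite[Chapter~1]{Rowen}, $B=R\otimes_Ck'$ is a finite dimensional central simple $k'$-algebra. The elements of $\sigma(C)$ are scalars, so $\sigma$ identifies $k'$ with a subfield of $K$. The map $B\otimes_{k'}K\to\End_K(W)$ is onto, hence is an isomorphism. Therefore $\tr_W(l)$ is the reduced trace of $l$ in $B$, and it lies in $k'$.

We also have $C\subset D$. By Lemma~\ref{lem:schur}, $k'$ is then a subfield of $D$, and $B$ is a subring of $\cE$.

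\begin{claim}
$k'$ is not discrete in $D$.
\end{claim}

By the theorem of Formanek and Razmyslov \cite[Chapter~1]{Rowen}, there is a multilinear non-commutative polynomial $\chi$ with integer coefficients whose values on $\End_K(W)$ are scalars, not all zero. Its values on $R$ lie in $C$. By multilinearity, $\chi(r_1,\dots,r_s)\neq0$ for some $r_i\in R$. Put
\[ c_n=\chi(g^nr_1,r_2,\dots,r_s)\in C. \]
Then $c_n\to0$ in $\cE$, because $g^n\in\cE_n$. On the other hand, $\sigma(c_n)$ is a linear function of $\sigma(g)^n$, and for each $n_0$ the identity lies in the span of the $\sigma(g)^n$ with $n\geq n_0$. As $c_0\neq0$, infinitely many $c_n$ are non-zero. This proves the claim.

Let $k$ be the closure of $k'$ in $D$. It is a non-discrete, totally disconnected, locally compact field, that is, a local field. The group $Z$ is a locally compact topological vector space over $k$, so it is finite dimensional \cite[Chapter~I]{Weil}. The action of $L_0$ on $Z$ is $k$-linear and continuous. The algebra $B\otimes_{k'}k$ is simple, so it embeds in $\End_k(Z)$, and its reduced trace extends to a $k$-linear functional on $\End_k(Z)$. Composing this functional with the continuous map $L_0\to\End_k(Z)$ gives $\tr_W$.
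\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We return to the data $G_0$, $\bfH$, $\rho$ of \S\ref{sec:unipotent}, and prove the following slightly more general statement.

\begin{theorem}\label{thm:general}
If $N$ is closed and nilpotent, then $\rho:G_0\to\bfH(K)$ is standard.
\end{theorem}

Let $\lambda$ be given by Proposition~\ref{prop:cell}, and fix a closed embedding $\bfH<\GL(E)$.

By Lemma~\ref{lem:closed}(3), among the closed subgroups of $N$ which are normalized by $L_0N$ and not contained in $\ker\rho$ there is a minimal one, $N_1$. Since $N$ is nilpotent, the closure of $[N,N_1]$ is a proper subgroup of $N_1$. Let $N_2$ be maximal among the proper closed subgroups of $N_1$ which contain $[N,N_1]$ and are normalized by $L_0N$. Then $Z=N_1/N_2$ is as in \S\ref{sec:field}. By minimality $\rho(N_2)=\{e\}$, so $\rho(N_1)$ is central in $\rho(N)$.

\begin{claim}
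There are $W$ and $\theta$ as in \S\ref{sec:field}, and a non-constant regular function $f$ on $\bfH$, such that $f(\rho(x))=\tr_W(\ell(x))$ for all $x\in V_0$.
\end{claim}

\begin{proof}
Let $\cM\subset\End(E)$ be the $K$-span of the operators $\rho(x)-1$ with $x\in N_1$. The identity
\begin{equation}\label{eq:additive}
ab-1=(a-1)+(b-1)+(a-1)(b-1)
\end{equation}
shows that $\cM$ is closed under multiplication. It is non-zero. It is stable under conjugation by $\rho(L_0)$, hence by $\bfL_\lambda$, and it is centralized by $\rho(N)$, hence by $\bfN_\lambda$. All the weights of $\lambda$ on $\cM$ are positive, so $\cM$ is nilpotent and $\cM\neq\cM^2$.

Let $W$ be an irreducible quotient of the $\bfL_\lambda$-module $\cM/\cM^2$. It remains irreducible under the Zariski dense subgroup $\rho(L_0)$. Let $\theta(xN_2)$ be the image of $\rho(x)-1$ in $W$. This map is equivariant, it is additive by \eqref{eq:additive}, and its image spans $W$.

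The cocharacter $\lambda$ is central in $\bfL_\lambda$, so it acts on $W$ through a single weight $d>0$. The weight space $\cM_d$ maps onto $W$. Choose a linear section $s:W\to\cM_d$. Extend the projection $\cM_d\to W$ to a linear map $q:\End(E)\to W$ which vanishes on all the other weight spaces of $\lambda$. Define
\[ f(h)=\tr\big(q\circ\Ad(h)\circ s\big),\qquad h\in\bfH. \]
Let $h=uln$ with $u\in\bfN_{-\lambda}$, $l\in\bfL_\lambda$, $n\in\bfN_\lambda$, and let $m\in\cM_d$. Then $\Ad(h)m=\Ad(u)\Ad(l)m$ differs from $\Ad(l)m\in\cM_d$ by terms of weight less than $d$. Hence $f(h)=\tr_W(l)$, which gives the stated formula. Finally, $\tr_W$ is not identically zero by Burnside's theorem, and $f(\lambda(t)l)=t^df(l)$. So $f$ is not constant.
\end{proof}

Let $k'\subset K$ and $k'\subset k$ be given by Theorem~\ref{thm:field}. By Lemma~\ref{lem:closed}(1), the function $f\circ\rho$ maps $V_0$ into $k'$, and is continuous on $V_0$ for the topology of $k$.

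\begin{claim}
There is a rational representation $\pi:\bfH\to\GL_n$, injective on $\bfH(K)$, such that $\bar\rho=\pi\circ\rho$ maps $G_0$ into $\GL_n(k')$ and is continuous for the topology of $k$.
\end{claim}

\begin{proof}
Let $\tau$ be the representation of $\bfH$ on the finite dimensional span of the right translates of $f$. It is non-trivial, as $f$ is not constant. By Lemma~\ref{lem:dense} this space has a basis of the form $f_i=f(\,\cdot\,\rho(y_i))$ with $y_i\in V_0$, and there are $x_j\in V_0$ for which the square matrix $A=(f(\rho(x_jy_i)))_{j,i}$ is invertible. In this basis
\[ \tau(\rho(x))=A^{-1}\cdot\big(f(\rho(x_jxy_i))\big)_{j,i}. \]
So on $V_0$ the entries of $\tau\circ\rho$ lie in $k'$ and are continuous.

Let $\mathcal A$ be the $k'$-span of $\tau\rho(V_0)$. Then $\mathcal A\otimes_{k'}K$ is the $K$-span of $\tau(\bfH)$. For an open subgroup $V'<V$, the group $\tau\rho(V'\cap G_0)$ has the same $K$-span by Lemma~\ref{lem:dense}, so it also spans $\mathcal A$ over $k'$. Each $x\in G_0$ conjugates some such $V'$ into $V$. Hence $\tau\rho(x)$ normalizes $\mathcal A$.

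Let $\pi$ be the action of $\bfH$ by conjugation on $\mathcal A\otimes_{k'}K$, written in a basis of $\mathcal A$. Then $\bar\rho$ has entries in $k'$ on all of $G_0$. It is continuous on the open subgroup $V_0$ of $G_0$, hence on $G_0$. As $\tau(\bfH)$ is not abelian, $\pi$ is non-trivial, and so it is injective on the simple group $\bfH(K)$.
\end{proof}

\begin{claim}
$k'=k$.
\end{claim}

\begin{proof}
Let $\cM'$ be the $k'$-span of the matrices $\bar\rho(x)-1$ with $x\in N$. It is a non-zero algebra, nilpotent by Lemma~\ref{lem:unipotent} and Kolchin's theorem. Put $Y=\cM'/\cM'^2\neq0$ and $Y_k=Y\otimes_{k'}k$. By \eqref{eq:additive}, $x\mapsto\bar\rho(x)-1$ induces a continuous $g$-equivariant homomorphism $\vartheta:N\to Y_k$. Its image lies in $Y$ and spans $Y$ over $k'$. In particular $g^n\to0$ in $\End_k(Y_k)$, so there is a compact open subgroup $O<Y_k$ with $gO\subset O$.

The group $O/gO$ is finite and $Y$ is dense in $Y_k$. Hence there are $a_1,\dots,a_s\in k'$ and $j\in\mathbb Z$ such that the compact subgroup $S=\sum_ia_i\vartheta(U_j)$ of $Y$ satisfies $O\subset S+gO$. Since $gS\subset S$, iterating gives $O\subset S+g^nO$ for all $n\geq0$. Thus $O\subset S\subset Y$. So $k'$ is open in $k$, and being dense it equals $k$.
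\end{proof}

The last two claims prove Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (2) is Theorem~\ref{thm:general} with $G_0=G$. In case (1), the quotient $G/\ker\rho$ is a tdlc group in which the image of $g$ has a non-trivial contraction group. So we may assume that $\rho$ is injective. Then $N\cap L=\{e\}$ by Proposition~\ref{prop:cell}, and $N$ is closed by Theorem~\ref{thm:BW}(3). Also $N$ embeds in the nilpotent group $\bfN_\lambda$. We are back in case (2).
\end{proof}

\section{Proofs of Theorem~\ref{thm:linear} and Corollaries~\ref{cor:simple}, \ref{cor:unimodular}}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
View $G$ as a subgroup of $\GL_d(K)$, with $K$ algebraically closed. Let $\mathbf A$ be its Zariski closure and put $G_0=G\cap\mathbf A^0$. The adjoint semisimple quotient of $\mathbf A^0$ is a product of simple groups $\bfH_i$, and the kernel of this quotient is a solvable normal subgroup of $\mathbf A$. That kernel meets $G$ trivially. We thus obtain homomorphisms $\rho_i:G_0\to\bfH_i(K)$ with Zariski dense images whose product is injective.

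Let $g\in G$. After replacing it by a positive power, we may assume $g\in G_0$. By Lemma~\ref{lem:finite}, $N\subset G_0$. For each $i$, either $\rho_i(N)$ is trivial or Proposition~\ref{prop:cell} applies, and in both cases $\rho_i(N\cap L)=\{e\}$. Hence $N\cap L=\{e\}$, and $N$ is closed. It is nilpotent by Lemma~\ref{lem:unipotent} and Kolchin's theorem.

Consequently $G^\dagger$ is generated by the contraction groups themselves, and lies in $G_0$. By Theorem~\ref{thm:general}, each $\rho_i$ is either trivial on $G^\dagger$ or standard. The standard ones give the required representations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Since $G$ is isotropic, it is neither discrete nor abelian, and $G^\dagger\neq\{e\}$. So (3) implies (2).

By \cite[Theorem~1.1]{CRW}, every dense normal subgroup of a tdlc group contains its Tits core. The kernel of a representation as in (2) is therefore not dense, and so it is trivial. Thus (2) implies (1).

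Assume (1). The closure of a solvable subgroup is solvable, so $G$ has no non-trivial solvable normal subgroup. Theorem~\ref{thm:linear} gives a non-trivial continuous homomorphism $G_0\to\GL_n(k)$, where $k$ is a local field and $G_0$ has finite index in $G$. As $G$ is infinite and topologically simple, $G_0$ is dense. Since $\GL_n(k)$ is complete, the homomorphism extends continuously to $G$. The kernel of the extension is a proper closed normal subgroup, hence trivial. This proves (3).

If $G$ is compactly generated, (3) implies that $G$ is algebraic over a local field, by the theorem of Caprace and Stulemeijer \cite{CS} quoted in the introduction. Conversely, an algebraic group of this kind is linear through its adjoint representation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unimodular}]
Let $H<G$ be a closed subgroup whose modular function is non-trivial at $h\in H$. Apply Theorem~\ref{thm:BW}(2) to $H$ and $h$. If the contraction groups of $h$ and $h^{-1}$ in $H$ were both trivial, then $h$ would normalize a compact open subgroup of $H$, which is impossible. So $G$ is isotropic, and Corollary~\ref{cor:simple} applies.
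\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} U.~Bader and A.~Furman, \emph{Super-rigidity and non-linearity for lattices in products}, Compos. Math. \textbf{156} (2020), 158--178.

\bibitem{BW} U.~Baumgartner and G.~A.~Willis, \emph{Contraction groups and scales of automorphisms of totally disconnected locally compact groups}, Israel J. Math. \textbf{142} (2004), 221--248.

\bibitem{BT71} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{BT73} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem{CRW} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Limits of contraction groups and the Tits core}, J. Lie Theory \textbf{24} (2014), 957--967.

\bibitem{CS} P.-E.~Caprace and T.~Stulemeijer, \emph{Totally disconnected locally compact groups with a linear open subgroup}, Int. Math. Res. Not. IMRN (2015), no.~24, 13800--13829.

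\bibitem{GW} H.~Gl\"ockner and G.~A.~Willis, \emph{Classification of the simple factors appearing in composition series of totally disconnected contraction groups}, J. Reine Angew. Math. \textbf{643} (2010), 141--169.

\bibitem{Hum} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics, vol.~21, Springer, 1975.

\bibitem{JZ} A.~Jaikin-Zapirain, \emph{Free $\mathbb Q$-groups are residually torsion-free nilpotent}, arXiv:2212.00402.

\bibitem{Pink} R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem{Rowen} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{Wang} J.~S.~P.~Wang, \emph{The Mautner phenomenon for $p$-adic Lie groups}, Math. Z. \textbf{185} (1984), 403--412.

\bibitem{Weil} A.~Weil, \emph{Basic number theory}, 3rd ed., Springer, 1974.

\bibitem{Willis} G.~A.~Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

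\end{thebibliography}

\end{document}
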